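# Non-perturbative counting of two-body edge states in the extended SSH Bose-Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two bosons on a half-infinite Su-Schrieffer-Heeger chain with hoppings $J_1>J_2>0$, on-site interaction $U$ and nearest-neighbor interaction $V$. We count edge bound states (EBS) without expanding in $J_2/J_1$ or in the inverse interactions. For $\max(U,V)\ge 2(J_1+J_2)$, we prove that the gap below the highest bound-state band, when open, contains exactly one EBS in one dimerization and none in the other. For finite repulsive interactions this gap is always open and the state lies at the strong-link edge. For hard-core particles it lies at the weak-link edge. We also prove explicit finite-coupling conditions for EBS in the lower gaps. One of them is linear in $U$ and $V$ and becomes sharp at strong coupling. There it completes the phase diagram of nearest-neighbor pairs for every hopping ratio, which includes a phase with two EBS on one edge.

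## 1 Introduction

Two particles on a lattice can be bound by repulsion, since a band of finite width cannot absorb their interaction energy [1,2]. Such a pair is an extended object. A boundary deforms its internal wave function, so its edge states need not follow the rules that hold for one particle.

The Su-Schrieffer-Heeger (SSH) chain [3] is the simplest setting for this question. For on-site interactions, Di Liberto, Recati, Carusotto and Menotti [4] and Gorlach and Poddubny [5] found an edge bound state (EBS) at the strong-link edge, which has no single-particle edge mode. Second-order theory at large $U$ is exactly marginal for this state [4]. Ref. [5] concluded that it exists for all interactions and all unequal hoppings, from fourth-order theory at strong dimerization and from numerics. That work also solved the bulk problem and noted that the Bethe ansatz fails at the edge.

In Ref. [6], Di Liberto et al. added a nearest-neighbor interaction and found EBS that survive at strong coupling in both dimerizations. They used exact diagonalization and effective models for $J_2\ll J_1$, with a Tamm analysis for $U\ll J_1\ll V$ and $J_1\ll V\ll U$. Work on related modulated chains also rests on numerics and effective models [7–10]. Exact or rigorous results exist for uniform integrable chains [11] and in the continuum [12]. We know of no proof of existence, uniqueness or absence of an EBS in the interacting SSH chain at finite coupling.

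Here we give such proofs. Our main result holds for every $J_2<J_1$, as soon as one of the two interactions reaches the top of the scattering continuum. The highest gap then contains exactly one EBS if the terminal link is of the type that carries the zone-boundary state of the highest band, and none otherwise. This is a two-body counterpart of the criteria of Shockley and Zak [13]. At $V=0$ it proves the claim of Ref. [5] for all $U\ge2(J_1+J_2)$ and adds uniqueness. Two further results establish the other strong-coupling EBS of Ref. [6] at finite coupling and locate their strong-coupling phase boundaries.

As in Refs. [4–6], we view the pair as one particle in two dimensions. We combine this picture with Dirichlet-Neumann bracketing [14], a Bargmann-type bound [15], a variational principle in gaps [16] and the Birman-Schwinger weak-coupling argument [17]. The new step is an exact evaluation of the energy that a pair loses at the boundary, with a bound on it that holds down to the continuum threshold.

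Sec. 2 reduces the model exactly to an operator on links. Sec. 3 constructs dimer states at arbitrary hopping, and Sec. 4 determines the gap between the bound-state bands. Sec. 5 states and proves the results on EBS, and Sec. 6 concludes.

## 2 Model Hamiltonian

On the sites $x\ge1$ we take
$$
H=-\sum_x t_x\,(c_x^\dagger c_{x+1}+{\rm H.c.})+\frac U2\sum_x n_x(n_x-1)+V\sum_x n_xn_{x+1}. \tag{1}
$$
Link $b$ joins sites $b$ and $b+1$, with $t_b=s$ for odd $b$ and $t_b=w$ for even $b$. Dimerization D1 has $(s,w)=(J_1,J_2)$, and D2 has $(s,w)=(J_2,J_1)$. The value $U=\infty$ denotes hard-core bosons. We set
$$
S=s^2+w^2,\qquad E_c=2(s+w).
$$

The scattering continua lie in $[-E_c,E_c]$. By an EBS we mean an isolated two-body eigenvalue $E>E_c$ of finite multiplicity, and we count with multiplicity. Its wave function decays exponentially in both coordinates [18]. The gauge change $c_x\to(-1)^xc_x$ makes all hopping amplitudes positive. It also maps our results to energies below $-E_c$ when $U$ and $V$ change sign.

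We label the Fock states by $(x,y)$ with $x\le y$, and write $r=y-x$ and $X=x+y$. Every hop changes both $r$ and $X$ by $\pm1$. Let $u_b$ be the amplitude on $(b,b+1)$, with $u_0=0$, and let $\phi$ be the amplitude on $r\ge2$. The hopping $T$ within $r\ge2$ satisfies $\|T\|\le E_c$. The hopping from $r=1$ to $r=2$ is
$$(Pu)(x,x+2)=t_{x+1}u_x+t_xu_{x+1}.$$

For $E>E_c$ and $E\ne U$, eliminating $r=0$ and $r\ge2$ gives the exact equation
$$
M(E)\,u=(E-V)\,u,\qquad \langle u,Mu\rangle=\max_\phi \mathcal F(u,\phi), \tag{2}
$$
where
$$
\mathcal F(u,\phi)=k\sum_x(t_{x-1}u_{x-1}+t_xu_x)^2+2\langle\phi,Pu\rangle-\langle\phi,(E-T)\phi\rangle,\qquad k=\frac{2}{E-U}.
$$
Hard-core bosons have $k=0$. We work with real vectors. The maximizer is $\phi_u=(E-T)^{-1}Pu$, and we denote by $M_\infty$ the same operator on the infinite chain.

Since (2) is a Schur complement, $E$ is an EBS exactly when $E-V$ is a discrete eigenvalue of $M(E)$, with the same multiplicity. On each of the branches $k\ge0$ and $k<0$, the operator $M(E)$ is analytic and non-increasing in $E$. The excluded energy $E=U$ is in the essential spectrum, because $\sum_x(-1)^x|x,x\rangle$ solves the Schrödinger equation. This is the bosonic analog of Yang's $\eta$ pair [19].

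Expanding $(E-T)^{-1}$ writes the matrix elements of $A=P^{\sf T}(E-T)^{-1}P$ as sums over walks with positive weights. Walks of length $n$ contribute $O((E_c/E)^n/E)$. Hence $M_\infty(b,b')$ decays exponentially in $|b-b'|$. The difference $M(b,b')-M_\infty(b,b')$ involves only walks that reach $x\le0$, so it decays exponentially in $b+b'$.

Reflection of the infinite chain about link $b_0$ preserves $r$ and fixes the line $X=2b_0+1$ pointwise. Take $b_0\in\{0,1\}$, let $u$ vanish for $b\le b_0$, and let $\tilde u$ be its odd extension about $b_0$. Then $\phi_{\tilde u}$ vanishes on the mirror line, and $\frac12\langle\tilde u,M_\infty\tilde u\rangle$ is the maximum of $\mathcal F$ on the half-plane $X\ge2b_0+2$. The half-infinite chain imposes in addition $\phi=0$ on the wedge $W=\{x\le0,\ X\ge2b_0+2\}$. Completing the square gives
$$
\langle u,Mu\rangle\le\tfrac12\langle\tilde u,M_\infty\tilde u\rangle-(E-E_c)\sum_{W}\phi_{\tilde u}^2. \tag{3}
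$$

For $b_0=0$, the first term on the right defines
$$M'(b,b')=M_\infty(b,b')-M_\infty(b,-b').$$
This operator is the odd sector of $M_\infty$ and has the same spectrum. The difference $\Delta=M'-M$ is nonnegative and compact. Thus the essential spectrum of $M$ consists of the two Bloch bands of $M_\infty$, and $M$ has no spectrum above them.

## 3 Dimer states

We define the dimer on link $b$ of the infinite chain by taking $u=\delta_b$ and maximizing $\mathcal F$ over functions supported on the strip $|X-2b-1|\le1$. We call the maximizer $\phi^b$. These states generalize the in-cell and out-of-cell dimers of Ref. [6] to $J_2>0$. Dimers on different links of the same parity are not coupled by $\mathcal F$.

Let $b$ be even. By mirror symmetry, $\phi^b$ takes one value $a_r$ at each distance $r$. With $a_1=1$, the equations for $m\ge1$ are
$$
Ea_{2m}=t_m(a_{2m-1}+a_{2m+1}),\qquad Ea_{2m+1}=2t_ma_{2m}+2t_{m+1}a_{2m+2}. \tag{4}
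$$
Put $\Lambda=E^2-2S$. The decaying solution has $a_{r+4}=za_r$, where $z$ is the root in $(0,1)$ of
$$\Lambda^2z=4(s^2+w^2z)(w^2+s^2z).$$
Writing $a=a_3$ and $a'=z/a$, we find
$$
\Lambda a=2s^2+2w^2z,\qquad \Lambda a'=2w^2+2s^2z,\qquad a_2=s\gamma,\qquad a_4=\frac{w(a+z)}E, \tag{5}
$$
with $\gamma=(1+a)/E$. For odd $b$ one exchanges $s\leftrightarrow w$ and $a\leftrightarrow a'$, so that $\gamma$ becomes $\gamma'=(1+a')/E$. The values of $\mathcal F$ on even and odd dimers are
$$
\mu_e=2kw^2+2s^2\gamma,\qquad \mu_o=2ks^2+2w^2\gamma',
$$
and (5) gives
$$
\mu_o-\mu_e=2(s^2-w^2)\Big(k-\frac E\Lambda\Big). \tag{6}
$$

On the half-infinite chain we must delete the part $\phi_{\rm out}$ of $\phi^b$ with $x\le0$ and keep the remainder $\phi_{\rm in}$. Since $\phi^b$ is stationary on its strip, this lowers $\mathcal F$ by
$$\langle\phi_{\rm out},(E-T)\phi_{\rm out}\rangle=\langle\phi_{\rm out},T\phi_{\rm in}\rangle .$$
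Only two hops inside the strip cross the boundary, namely $(0,y)\to(1,y)$ with $y=2b$ and $y=2b+1$. For $b=2j$, Eq. (4) therefore gives the loss
$$\ell_j=w\,a_{4j}(a_{4j-1}+a_{4j+1})=E\,a_{4j}^2 .$$
Its first moment is
$$
L\equiv\sum_{j\ge1}j\,\ell_j=\frac{w^2Y^2}{E},\qquad Y=\frac{a+z}{1-z^2}. \tag{7}
$$

For every $E>E_c$ and every hopping ratio, we have
$$
Y^2<a<1,\qquad wY<s/2. \tag{8}
$$
To prove this, set $q=w/s$ and $n=q^2+4q+1$, so that $(1+4q)(q+4)=4n+q$. Since $\Lambda>2S+8sw$, Eq. (5) gives $a,a'<1$. Inserting $z<a$ and $z<a'$ back into (5) yields
$$
a<\frac1{1+4q},\qquad a'<\frac q{q+4},\qquad z<\frac q{4n+q}.
$$
Hence
$$
\frac Ya<\frac{1+a'}{1-z}<\frac{(q+2)(1+4q)}{2n},\qquad Y<\frac{q+2}{2n}.
$$
The second bound gives $qY<1/2$. The product of the two bounds is less than one, because $1+4q<n$ and $(q+2)^2<4n$. This proves (8).

## 4 Bound states

Let $K$ be the momentum per cell. At $K=\pi$, alternating sums of dimers of one parity are exact solutions, since their contributions cancel on the lines between the strips. The Bloch eigenvalues are therefore $\mu_o$ and $\mu_e$. The eigenvectors are $\alpha$, with $\alpha_{2j+1}=(-1)^j$ and $\alpha_{2j}=0$, and $\beta$, with $\beta_{2j}=(-1)^j$ and $\beta_{2j+1}=0$.

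At $K=0$, the vector $u$ takes two values $(u_o,u_e)$, and $Pu=wu_o+su_e$ is constant. Then $\phi_u$ equals a constant $c_r$ on each even layer $r$. Eliminating the odd layers gives
$$
(E^2-2S)c_2-4sw\,c_4=E\,Pu,\qquad (E^2-4S)c_r=4sw\,(c_{r-2}+c_{r+2})\quad(r\ge4).
$$
The decaying solution has $c_2=g\,Pu$, with
$$
g=\frac{2E}{E^2+\sqrt{[E^2-4(s+w)^2][E^2-4(s-w)^2]}} .
$$
The Bloch matrix at $K=0$ is
$$
M_0=2k\begin{pmatrix}s^2&sw\\ sw&w^2\end{pmatrix}+2g\begin{pmatrix}w^2&sw\\ sw&s^2\end{pmatrix}, \tag{9}
$$
and we call its lower eigenvalue $\rho$. Comparing $2s^2\gamma=\sum_j(-1)^jA(0,2j)$ with $2s^2g=\sum_jA(0,2j)$, and likewise for odd links, shows that
$$1/E<\gamma,\gamma'<g<2/E .$$
In particular, the diagonal entries of $M_0$ exceed $\mu_o$ and $\mu_e$ respectively.

These two momenta bound the whole operator. Cut the configuration plane along the mirror lines of the even links. No hop stays on such a line, so $\mathcal F$ becomes a sum over cells once the diagonal terms on the cuts are shared equally. Maximizing separately in each cell can only increase the result.

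Repeated reflection turns each cell problem into a periodic bulk problem. With $m_b^\pm=(u_{b-1}\pm u_{b+1})/2$, the data of cell $b$ split into the $K=0$ part $(m_b^+,u_b,m_b^+)$ and the $K=\pi$ part $(m_b^-,0,-m_b^-)$. Hence, for any $\lambda$,
$$
\langle u,(M_\infty-\lambda)u\rangle\le\sum_{b\ \rm odd}\Big[\big\langle(u_b,m_b^+),(M_0-\lambda)(u_b,m_b^+)\big\rangle+(\mu_e-\lambda)(m_b^-)^2\Big]. \tag{10}
$$
The same inequality holds with the parities exchanged.

To turn such bounds into spectral statements, we use the following version of the variational principle in gaps (cf. [16]).

**Counting lemma.** *Let $\mathcal M$ be bounded and self-adjoint, and let $\lambda_1<\lambda_2$. Suppose that, as a quadratic form, $\mathcal M\le\lambda_1$ on a subspace $\mathcal L_-$ and $\mathcal M\ge\lambda_2$ on a subspace $\mathcal L_+$. Then the spectral subspace of $(\lambda_1,\lambda_2)$ has dimension at most ${\rm codim}(\mathcal L_++\mathcal L_-)$.*

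If the dimension were larger, the spectral subspace would contain a nonzero vector $\psi=\psi_++\psi_-$ with $\psi_\pm\in\mathcal L_\pm$. Let $\lambda$ and $\kappa$ be the midpoint and half-width of the interval, and put $\psi'=\psi_+-\psi_-$. Then
$$
\langle\psi',(\mathcal M-\lambda)\psi\rangle\ge\kappa\big(\|\psi_+\|^2+\|\psi_-\|^2\big)=\tfrac\kappa2\big(\|\psi\|^2+\|\psi'\|^2\big).
$$
This contradicts $\|(\mathcal M-\lambda)\psi\|<\kappa\|\psi\|$, and the lemma follows.

Now define
$$
\lambda_>=\max(\mu_o,\mu_e),\qquad \lambda_<=\max\{\min(\mu_o,\mu_e),\rho\}, \tag{11}
$$
and suppose that $\lambda_<<\lambda_>$. We call the links whose dimers have the value $\lambda_>$ the *upper links*. The top eigenvector of $M_0$ has a nonzero component on them, because the corresponding diagonal entry exceeds $\rho$. Normalize this component to $1$ and call the other one $2\eta$. By (9), $\eta$ has the sign of $g+k$. Define
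$$
(Zu)_b=u_b+\eta\,(u_{b-1}+u_{b+1}),\qquad b\ \text{an upper link}.
$$

Inequality (10), with cells centered on the upper links, gives $M_\infty\le\lambda_<$ on $\ker Z$. Sums of dimers give $M_\infty\ge\lambda_>$ on vectors supported on the upper links. These two subspaces span the whole space, so the lemma excludes spectrum in $(\lambda_<,\lambda_>)$. Both endpoints are Bloch eigenvalues. Thus $(\lambda_<,\lambda_>)$ is exactly the gap between the two bands.

Odd extension about link $0$ preserves the condition $Zu=0$. On the half-infinite chain we therefore have
$$
M\le M'\le\lambda_<\quad\text{on }\ker Z. \tag{12}
$$

It remains to decide when the gap is open. The trial vector $(s,-w)$ in (9) gives
$$
\rho\le2k(s^2-w^2)^2/S. \tag{13}
$$
For $k\ge0$, this is smaller than the value $\mu$ on the strong links. The gap is then open whenever $\mu_o\ne\mu_e$.

For $k<0$, the upper links are the weak ones, by (6). The leading pair hopping $sw(k+1/E)$ vanishes at $U=3E$, and we exclude a neighborhood of this point by the condition
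$$
{\rm dist}\big(|k|,[1/E,g]\big)^2\ge2\,(g-1/E)(g+|k|). \tag{14}
$$
Labeling the links so that $s<w$, we have
$$\det(M_0-\mu_e)\le4s^2w^2\big[(g+|k|)(g-\gamma)-(g-|k|)^2\big].$$
Under (14) this is nonpositive. Hence $\rho\le\mu_e$, and the gap is open.

## 5 Edge bound states

On a given branch, let $E_<$ and $E_>$ solve the explicit algebraic equations
$$E-V=\lambda_<(E),\qquad E-V=\lambda_>(E).$$
Each has at most one solution, because $\lambda_<$ and $\lambda_>$ are non-increasing. Throughout, $J_1>J_2>0$.

**Result 1 (highest gap).** *Let $U$ be finite with $\max(U,V)\ge E_c$, or let $U=\infty$ and $V\ge E_c$. Then $E_<\le E_>$ exist on the branch $k\ge0$, and $(E_<,E_>)$ is the gap below the highest bound-state band.*

- *If $U$ is finite and $E_>(E_>+U)>4S$, the gap is open and contains exactly one EBS in D1 and none in D2. This is always the case for finite $U\ge0$.*
- *If $E_>(E_>+U)<4S$, or if $U=\infty$, the gap is open and contains exactly one EBS in D2 and none in D1.*
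- *If $E_>(E_>+U)=4S$, the gap is closed.*

**Result 2 (gap below $U$).** *Let $E_c<U<\infty$.*

*(a) If $J_1\ge2J_2$ and $(U-E_c)(V-E_c+J_1^2/E_c)>4J_2^2$, then D2 has an EBS in $(E_c,U)$.*

*(b) Suppose that $E_<$ and $E_>$ exist on the branch $k<0$ and that (14) holds on the closed interval between them. Then this gap contains exactly one EBS in D2 and none in D1.*

**Result 3 (Tamm state).** *Let $V>E_c$. Assume either that $0\le U<V$, or that $V<U<\infty$ and $(U-E_c)(V-E_c)>4S$. If*
$$
(V-U)\,w^2\ \ge\ (5V-3U)\,s^2, \tag{15}
$$
*there is an EBS for which $E-V$ lies below both bands of $M_\infty(E)$.*

Of the four cases in the Tamm analysis of Ref. [6], Result 1 covers (i), Result 2 covers (ii), and Result 3 covers (iii) and (iv). For the parameters $J_2=0.1J_1$ and $V=3J_1$ used there, D1 has an EBS for every finite $U\ge0$ by Result 1. So does D2, by Result 3 for $U\le2.93J_1$ and by Result 2(a) for $U\ge2.24J_1$.

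We first work at fixed $E$, assuming that the gap is open and that either $k\ge0$ or (14) holds. We show that the gap contains exactly one eigenvalue of $M$ if the terminal link is an upper link, and none otherwise.

### Compensating the boundary loss

For $f\in\ell^2$ with $f_0=0$, define $u[f]$ and $N(f)$ by
$$
u_{2j}=f_j,\qquad u_{2j-1}=\theta(f_j+f_{j-1}),\qquad N(f)=\sum_{j\ge1}(f_j+f_{j-1})^2 .
$$
Telescoping $(-1)^jf_j$ and applying Cauchy-Schwarz gives $f_j^2\le jN(f)$. Hence $\sum_j\ell_jf_j^2\le LN(f)$, as in Bargmann's bound.

Insert in (2) the trial function $\phi=\sum_jf_j\phi^{2j}$, restricted to $x\ge1$. In $\mathcal F-\mu_e\|u\|^2$, the truncated dimer on link $2j$ has the diagonal term $-\ell_j$. Each odd link has the diagonal term $-d$ and couples to each adjacent dimer with amplitude $\tau$, where
$$
d=\mu_e-2ks^2=2s^2\gamma+2k(w^2-s^2),\qquad \tau=wa_2+ksw=sw(\gamma+k).
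$$
There are no other terms, so
$$
\langle u[f],(M-\mu_e)u[f]\rangle\ge(2\tau\theta-d\theta^2-L)\,N(f). \tag{16}
$$

We claim that $dL<\tau^2$. For $k\ge0$, Eq. (8) gives $2Y^2/E<\gamma$ and $w^2Y^2/E<s^2\gamma$. Therefore
$$
dL\le2(s^2\gamma+kw^2)\frac{w^2Y^2}E<s^2w^2(\gamma^2+2k\gamma)\le\tau^2 .
$$
For $k<0$, we use $Y^2/E<a/E<g-1/E$ together with (14):
$$
dL<2s^2w^2(g+|k|)(g-1/E)\le\tau^2 .
$$

In both cases $\tau\ne0$. Take $\theta=\tau/d$ if $d>0$, and otherwise take $\theta$ large with the sign of $\tau$. The coefficient of $N(f)$ in (16) is then strictly positive. Moreover $\eta\theta>0$, because $\gamma+k$ and $g+k$ have the same sign.

### Absence and uniqueness

We apply the counting lemma with $\mathcal L_-=\ker Z$, using (12). The codimension of $\mathcal L_++\mathcal L_-$ then equals that of $Z\mathcal L_+$.

Suppose that the upper links are even, so that $\lambda_>=\mu_e$. Take $\mathcal L_+=\{u[f]\}$, on which $M\ge\lambda_>$ by (16). We have
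$$
(Zu[f])_{2j}=f_j+\eta\theta\,(f_{j-1}+2f_j+f_{j+1}). \tag{17}
$$
This map is the identity plus a positive operator, so it is onto. The gap contains no eigenvalue.

Suppose instead that the upper links are odd. Apply the same construction to the chain that starts at site 2, for which $s$ and $w$ are exchanged. Its trial functions are admissible in the original chain, with $u_1=0$, and they give $M\ge\mu_o=\lambda_>$. As in (17), the components $(Zu)_3,(Zu)_5,\dots$ can be prescribed freely. The codimension is at most one, so the gap contains at most one eigenvalue.

### Existence

Let the upper links be odd. We first construct a subspace $\mathcal L_+$ such that
$$
Z\mathcal L_+=\ell^2,\qquad M\ge\lambda_<+\delta\ \text{ on }\mathcal L_+\ \text{ for some }\delta>0. \tag{18}
$$

On vectors supported on odd links, the trial function $\phi=Pu/E$ gives
$$
M\ge2ks^2+w^2/E. \tag{19}
$$
If $\rho>\mu_e$, then Sec. 4 shows that $k\ge0$ and $s=J_1$. In that case (13) and (19) already give (18).

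Otherwise $\lambda_<=\mu_e$. Define $v[f]$ by $v_{2j-1}=f_j$ and $v_{2j}=0$. Take $\mathcal L_+=\{u[f]+\varepsilon v[f]\}$, with $\varepsilon$ small and of the sign of $\theta$. On this subspace $Z$ acts as
$$f_j\mapsto(\theta+\eta+\varepsilon)f_j+(\theta+\eta)f_{j-1}.$$
This map is invertible, because the first coefficient is larger in modulus than the second.

To estimate the energy, consider a real symmetric form $Q$ with matrix $\sigma_{i-j}+O(e^{-c(i+j)})$, where $\sigma$ decays exponentially. Its symbol $\hat\sigma$ is smooth and even, so $|\hat\sigma(K)-\hat\sigma(\pi)|\le C(1+\cos K)$. Together with $f_j^2\le jN(f)$ for the remainder, this gives
$$\big|Q(f)-\hat\sigma(\pi)\|f\|^2\big|\le CN(f).$$

The form $\langle v[f],(M-\mu_e)u[f]\rangle$ is of this type. It has $\hat\sigma(\pi)=0$, because $f_j=(-1)^j$ gives $u=\beta$ in the bulk. The form $\langle v[f],(M-\mu_e)v[f]\rangle$ has $\hat\sigma(\pi)=\mu_o-\mu_e$. With (16), the form of $M-\mu_e$ on $\mathcal L_+$ is therefore at least
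$$
(c-C|\varepsilon|-C\varepsilon^2)\,N(f)+\varepsilon^2(\mu_o-\mu_e)\|f\|^2,\qquad c>0 .
$$
For small $\varepsilon$ this proves (18).

Next we show that (18) forces an eigenvalue into the gap. This step does not use (14). For $\lambda$ in the gap, define the compact operator
$$B(\lambda)=\Delta^{1/2}(M'-\lambda)^{-1}\Delta^{1/2}.$$
It has the eigenvalue $1/t$ exactly when $\lambda$ is an eigenvalue of $M'-t\Delta$. For $0<t\le1$, the latter operator lies between $M$ and $M'$. By (12), (18) and the lemma, it has no spectrum in $(\lambda_<,\lambda_<+\delta)$. So the top of the spectrum of $B(\lambda)$ is below $1$ for $\lambda$ near $\lambda_<$.

Keeping only the point $(0,2)$ of the wedge in (3) gives $\Delta\ge|h\rangle\langle h|$, where
$$\langle h,u\rangle=\sqrt{E-E_c}\;\phi_{\tilde u}(0,2).$$
Thus $h=\Delta^{1/2}\chi$ with $\|\chi\|\le1$, and
$$
\langle\chi,B(\lambda)\chi\rangle=\tfrac12\langle\tilde h,(M_\infty-\lambda)^{-1}\tilde h\rangle .
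$$
The vector $h$ decays exponentially. It is not orthogonal to $\alpha$, because $\phi_\alpha(0,2)=w\gamma'\ne0$.

The upper band is smooth and attains its minimum $\lambda_>$ at $K=\pi$, with eigenvector $\alpha$. Its contribution to the last expression is therefore at least
$$c\int_{|K-\pi|<c}\frac{dK}{\lambda_>-\lambda+C(K-\pi)^2},$$
which diverges as $\lambda\uparrow\lambda_>$. The contribution of the lower band stays bounded. By continuity, the top eigenvalue of $B(\lambda)$ equals $1$ somewhere in the gap, and $M$ has an eigenvalue there.

### Proof of Results 1 and 2

Suppose that the count at fixed energy applies throughout $[E_<,E_>]$, with $E_<<E_>$. Monotonicity keeps the gap of $M(E)$ open on this interval, so the upper links do not change. If they are even, there is no EBS.

If they are odd, the unique eigenvalue $\lambda_*(E)$ in the gap is continuous, and it is non-increasing by the Hellmann-Feynman formula. Hence $\lambda_*(E)+V-E$ is strictly decreasing. It is positive at $E_<$ and negative at $E_>$, so there is exactly one EBS. With (6), this proves Result 2(b).

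For Result 1 we must also check that $E_<$ and $E_>$ exist. If $E_c\le U<\infty$, then $\lambda_<\to+\infty$ as $E\downarrow U$. In the remaining cases $V\ge E_c$, and $\lambda_<>2J_2^2/E>E-V$ near $E_c$. Both $\lambda_<$ and $\lambda_>$ tend to zero at large $E$, so both solutions exist.

By Sec. 4, the two solutions coincide exactly when $\mu_o=\mu_e$ there. The upper links are fixed by (6) and the identity
$$
k-\frac E\Lambda=\frac{E(E+U)-4S}{(E-U)\Lambda}.
$$
For finite $U\ge0$ this is positive, since $E^2>E_c^2>4S$. For hard-core bosons, which have no doubly occupied states, $k=0$ and the left side is negative. This proves Result 1.

For Result 2(a), take D2 with $w\ge2s$ and $k<0$. Since $g<2/E$,
$$
\mu_o>2ks^2+w^2/E>2kw^2+2gs^2\ge\lambda_< .
$$
So the gap is open, and (19) supplies (18) for every $E\in(E_c,U)$. By the lemma, the lowest eigenvalue $\lambda_*(E)$ in the gap lies in $[2ks^2+w^2/E,\ \mu_o)$, and it is continuous in $E$. The hypothesis makes $\lambda_*+V-E$ positive near $E_c$. This function tends to $-\infty$ as $E\uparrow U$, so it has a zero.

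Result 1 gives the complete number of EBS in two cases.

- For hard-core bosons with $V\ge E_c$, we have $M\ge0=\rho$, so nothing lies below the lower band. There is exactly one EBS in D2 and none in D1.
- For $V=0$ and $E_c\le U<\infty$, note that $E>2gS$. On the branch $k<0$ we have $M\le A\le2gS$, by (10) at $k=0$. On the branch $k>0$, the trial vector $(w,-s)$ gives $\rho\le2gS$. So $E$ can be a discrete eigenvalue of $M(E)$ only in the gap of Result 1. There is exactly one EBS in D1 and none in D2.

### Proof of Result 3

Let $\lambda_{\min}$ be the bottom of the spectrum of $M_\infty$. We show that $M$ has an eigenvalue below it whenever
$$
k\,\big[\,gw^2-(3g+k)s^2\,\big]>0. \tag{20}
$$
The left side is $\det(M_0-2ks^2)/4w^2$, and the first diagonal entry of $M_0-2ks^2$ is positive. So (20) says that $\rho>2ks^2$.

For a bounded real solution of $M_\infty\xi=\lambda\xi$ and a finitely supported $f$,
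$$
\langle\xi f,(M_\infty-\lambda)\xi f\rangle=-\tfrac12\sum_{b,b'}M_\infty(b,b')\,\xi_b\xi_{b'}(f_b-f_{b'})^2 . \tag{21}
$$
This is $O(1/n)$ for the cutoff $f_b=\max(0,1-|b-b_0|/n)$.

Suppose first that $\lambda_{\min}$ is attained only at $K=0$, so that $\lambda_{\min}=\rho$. The periodic solution $\xi$ has $\xi_1\ne0$, since otherwise $\rho$ would equal the even diagonal entry of $M_0$, which exceeds $\mu_e$. Let $\bar u$ be the even extension of $u$ about link 1. The even extension of $\phi_u$ is a trial function for the bulk, so
$$
\langle u,(M-\rho)u\rangle=\tfrac12\langle\bar u,(M_\infty-\rho)\bar u\rangle+\big(ks^2-\tfrac\rho2\big)u_1^2-R(u),\qquad R(u)\ge0. \tag{22}
$$
For $\bar u=\xi f$ with $b_0=1$ and large $n$, this is negative by (20).

Suppose next that $\lambda_{\min}$ is attained at some $K\ne0$. There is then a nonzero real solution $\xi$, built from the momenta $\pm K$, which is odd about link 0 or link 1. For $K=\pi$ it is $\alpha$ or $\beta$, and otherwise it is a standing wave. By (3) and (21), it suffices to show that $\phi_\xi$ does not vanish identically on the wedge $W$.

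If it did, solving $(E-T)\phi_\xi=0$ row by row would give $\phi_\xi=0$ for $x\ge0$ and $r\ge4$. By the Bloch form, this would hold for all $x$. Regard $\xi$ as layer $r=1$ of $\phi_\xi$. If the layers $r+1$ and $r+2$ vanish, then layer $r$ obeys
$$t_{x+r}\,\phi_\xi(x,x+r)+t_x\,\phi_\xi(x+1,x+r+1)=0 .$$
Every solution of this relation has period two in $x$, so it vanishes when $K\ne0$. Descending through $r=3,2,1$ gives $\xi=0$, a contradiction.

Finally we fix $U$ and $V$. Let $\lambda_0(E)$ be the bottom of the spectrum of $M(E)$, and put $\zeta=2V/(V-U)$. Condition (15) reads $\zeta\,(w^2/s^2-3-\zeta)\ge0$.

For $0\le U<V$ and $E\ge V$, we have $0<k/g<Ek\le\zeta$, so (20) holds. Since $\lambda_0(V)\ge0$, the equation $\lambda_0(E)=E-V$ has a solution with $E\ge V$.

For $U>V$ and $E_c<E\le V$, we have $\zeta\le Ek<k/g<0$, so (20) holds again. Here $\lambda_0(V)\le0$ by (13). Also $\lambda_0\ge2kS$, which exceeds $E-V$ near $E_c$ by hypothesis. The equation therefore has a solution in $(E_c,V]$. This proves Result 3.

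### The strongly interacting regime

Condition (15) is sharp at strong coupling. Fix $J_1$, $J_2$ and $\nu=U/V\ge0$ with $\nu\ne1,3$, and exclude equality in (15). Let $V\to\infty$ and consider the window $|E-V|\le J_1$, which contains the bands of nearest-neighbor pairs. There $Ek\to\zeta\ne-1$, $Eg\to1$ and $\|M\|=O(1/V)$. Condition (14) holds when $k<0$, so the count in the gap between the bands applies.

To count the states below the bands, let $\xi$ be the normalized lower eigenvector of $M_0$. Both of its components stay away from zero, and their product has the sign opposite to $g+k$. The nearest-neighbor elements of $M_\infty$ are $sw(k+1/E)+O(V^{-3})$, and the longer-range ones are $O(V^{-3}e^{-c|b-b'|})$. Thus (21) with $\lambda=\rho$ is at least $(c/V)\sum_b(f_{b+1}-f_b)^2$, and $\lambda_{\min}=\rho$.

The remainder $R$ in (22) involves only walks of length at least two that reach the boundary or the mirror line. Its matrix elements are therefore $O(V^{-3}e^{-c(b+b')})$. For $u=\xi f$ this gives
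$$R(u)\le CV^{-3}\Big[f_1^2+\sum_{b\ge1}(f_{b+1}-f_b)^2\Big].$$

For large $V$, it follows that $M\ge\rho$ on the subspace $u_1=0$. So there is at most one eigenvalue below the bands. If (15) holds strictly, then so does (20), and this eigenvalue exists. If (15) fails, then $ks^2-\rho/2\ge c/V$, so $M\ge\rho$ everywhere and there is no such eigenvalue.

Each eigenvalue branch of $M(E)$ meets $E-V$ exactly once in the window. For all sufficiently large $V$, the complete list of EBS in the window is as follows.

| | One EBS between the two bands | One EBS below the two bands |
|---|---|---|
| D1 | iff $\nu<1$ | iff $\nu\,(3J_1^2-J_2^2)>5J_1^2-J_2^2$ |
| D2 | iff $\nu>1$ | iff $\nu\,(3J_2^2-J_1^2)>5J_2^2-J_1^2$ |

In this limit the D1/$d_1$ state of Ref. [6] requires $U>5V/3$, and this threshold is approached as $J_2/J_1\to0$. The D2 state with $U<V$ requires $J_1>\sqrt5\,J_2$. For $J_1<\sqrt3\,J_2$ and large $U/V$, the weak-link edge carries two EBS. This phase lies outside the strongly dimerized regime.

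## 6 Conclusions

We have counted the two-body edge states in the highest gap of the extended SSH Bose-Hubbard chain, for every hopping ratio and for $\max(U,V)\ge2(J_1+J_2)$. The count depends only on which links carry the zone-boundary state of the highest band. The deformation of the pair at the boundary never overturns this rule, because the loss (7) is always smaller than the gain from the coupling to neighboring links. For purely on-site interactions and for hard-core bosons, this gives the total number of EBS above the continuum.

In the lower gaps, we have proved that the EBS of Ref. [6] exist in explicit regions of finite $U$ and $V$. We have also obtained their strong-coupling phase diagram at arbitrary dimerization.

Three questions remain open. The method does not address states at or below the continuum threshold, or states embedded in a band. When (14) fails, we have only the existence statement of Result 2(a) for the gap below $U$. At finite coupling, condition (15) is proved to be sufficient but not necessary.
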